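\documentclass[10pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Fac}{\opname{Fac}}
\newcommand{\Filt}{\opname{Filt}}
\newcommand{\add}{\opname{add}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Coker}{\opname{Coker}}
\newcommand{\Ob}{\opname{Ob}}
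\newcommand{\K}{\opname{K}}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\bU}{\mathbf U}
\newcommand{\bM}{\mathbf M}

\begin{document}

\title[Relative Bongartz completions and mutations]{Relative Bongartz completions and the exact range of\\ their compatibility with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how far the compatibility between relative left Bongartz completions and mutations extends. Cao, Wang and Zhang proved it for a $\tau$-rigid pair $(U,Q)$ and the $\tau$-tilting pairs $(M,P)$ with $\Fac M\subseteq{}^\bot(\tau U)\cap Q^\bot$. For the associated two-term complexes, this hypothesis reads $\Hom(\bU,\bM[1])=0$. We weaken it to
\[\Hom(\bU,\bM[1])\otimes_{\End(\bU)}\Hom(\bM,\bU[1])=0.\]
This condition holds if and only if the left and right completions exist and agree. Along any sequence of left mutations starting at $(A,0)$, it is necessary and sufficient for the completion to respect the mutations together with their brick labels. We give corresponding results for maximal green sequences and for silting objects that need not be two-term.

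We then show that no construction works without a hypothesis. For a representation-finite algebra with three simple modules, some face of the exchange graph is not a retract of that graph. A second algebra with three simple modules fails the reachable-in-face property. Finally, every basic finite dimensional algebra is a $\tau$-tilting reduction of an algebra that has a maximal green sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR} attaches an \emph{exchange graph} to a finite dimensional algebra $A$. Its vertices are the basic $\tau$-tilting pairs and its edges are the mutations. The vertices having a given basic $\tau$-rigid pair $(U,Q)$ as a direct summand span a full subgraph, the \emph{face} of $(U,Q)$. The face has a largest vertex, the Bongartz completion, and a smallest one. By the reduction theorem of Jasso \cite{Ja}, it is the exchange graph of an algebra $A_{(U,Q)}$ whose module category is equivalent to
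\[\W=U^\bot\cap{}^\bot(\tau U)\cap Q^\bot.\]

For cluster algebras, Cao and Li \cite{CL} found a way to project an arbitrary cluster onto a given face. Cao \cite{Cao} studied this projection categorically, and obtained it in $\tau$-tilting theory for $(U,Q)\in\add(A,0)$. Cao, Wang and Zhang \cite[Question B]{CWZ} asked whether, for a general $(U,Q)$, every basic $\tau$-tilting pair $(M,P)$ gives rise to a completion of $(U,Q)$. Their candidate is the relative left Bongartz completion $B^-_{(U,Q)}(M,P)$, the pair with torsion class $\Fac U*(\W\cap\Fac M)$. They proved that it exists under the hypothesis
\begin{equation}\label{eq:H}
\Fac M\subseteq{}^\bot(\tau U)\cap Q^\bot.
\end{equation}
Their main theorem \cite[Theorem 3.11]{CWZ} concerns a left mutation of such a pair $(M,P)$, with brick label $D$. It says that the completion turns this mutation into a left mutation if $D\in\W$, and into an identity if $D\notin\W$. They deduced that $A_{(U,Q)}$ has a maximal green sequence whenever the torsion class ${}^\bot(\tau U)\cap Q^\bot$ has one. This leaves two questions.

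\emph{Question 1: What is the weakest hypothesis that can replace \eqref{eq:H}?}

Let $\bU$ and $\bM$ be the two-term complexes of $(U,Q)$ and $(M,P)$. We call $(M,P)$ \emph{admissible} if the vector space
\[\Ob(\bU,\bM):=\Hom(\bU,\bM[1])\otimes_{\End(\bU)}\Hom(\bM,\bU[1])\]
is zero. Hypothesis \eqref{eq:H} is the vanishing of the first factor, and its dual is the vanishing of the second. Admissibility answers Question 1 in the following sense.
\begin{itemize}
\item A pair is admissible if and only if its left and right completions exist and coincide. The completion is then given by two approximation triangles, cf.\ Theorem \ref{thm:criterion}.
\item The conclusion of \cite[Theorem 3.11]{CWZ} holds as soon as the \emph{smaller} of the two pairs is admissible. Conversely, if the larger pair is admissible and that conclusion holds, then the smaller pair is admissible, cf.\ Theorem \ref{thm:main}.
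\item The labels of a maximal green sequence that lie in $\W$ form a maximal green sequence of $\W$ if and only if all terms of the sequence are admissible, cf.\ Theorem \ref{thm:green}.
\end{itemize}
In silting theory we also remove the restriction to two-term objects, cf.\ Theorem \ref{thm:silting}.

\emph{Question 2: Can one do without any hypothesis, if necessary by changing the construction?}

The answer is negative for each of the three results of \cite{CWZ} recalled above.

Existence: the completion $B^-_{(U,Q)}(M,P)$ may fail to exist when $(M,P)$ is a single mutation away from $(A,0)$. We determine all torsion classes that can occur as $\W\cap\Fac M$, cf.\ Theorem \ref{thm:existence} and Remark \ref{rem:existence}.

Compatibility: there may be no map at all from the exchange graph to a face which fixes the face and sends each mutation to a mutation or an identity. This happens for a representation-finite gentle algebra of dimension six, cf.\ Theorem \ref{thm:retract}. The same theorem gives two vertices of a face that are connected in the exchange graph but not in the face. So the \emph{reachable-in-face property}, known for gentle algebras \cite{FGLZ} and surface rigid algebras \cite{HL}, fails in general. We know of no earlier counterexample.

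Maximal green sequences: having one puts no restriction on the $\tau$-tilting reductions of an algebra, since every basic algebra occurs as such a reduction, cf.\ Theorem \ref{thm:universal}.

Several earlier ideas enter the proofs. The approximation triangles of Section \ref{sec:3} are the standard ones of silting reduction \cite{IY}; our contribution there is the formula for the resulting self-extensions. The equivalence of (b) and (d) in Theorem \ref{thm:criterion} is close to Breaz's criterion for a two-term silting complex to remain silting under extension of scalars \cite[Theorem 2.2]{Br}. Lemma \ref{lem:twoterm} gives an explicit form of the transitivity of $\tau$-tilting reduction \cite{BH}. The idea of recovering an algebra by inverting arrows in a triangular matrix algebra is due to Neeman, Ranicki and Schofield \cite{NRS}; here the inversion has to be realized by a presilting complex.

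Section \ref{sec:2} collects the results that we quote. Section \ref{sec:3} answers Question 1, Section \ref{sec:4} treats silting objects, and Section \ref{sec:5} answers Question 2.

\emph{Convention:} Algebras are basic and finite dimensional over a field $K$, and $\mathbb D=\Hom_K(-,K)$. Modules are finite dimensional, and are right modules unless stated otherwise. The symbol $\bot$ refers to the vanishing of $\Hom$. In a triangulated category we write $\E^i(X,Y)=\Hom(X,Y[i])$ and $\E=\E^1$. The basic object with the same additive closure as $X$ is $X^\flat$, and $|X|$ is the number of indecomposable summands of $X^\flat$.

\section{Preliminaries}\label{sec:2}

\subsection{Two-term complexes}
A \emph{two-term complex} is an object $X=(X^{-1}\to X^0)$ of $\K^b(\proj A)$, which we view inside the derived category. Such complexes are closed under extensions. For $W\in\mod A$ we have $\E^i(X,W)=0$ if $i\neq0,1$, and there is an exact sequence
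\begin{equation}\label{eq:four}
0\to\Hom(X,W)\to\Hom_A(X^0,W)\to\Hom_A(X^{-1},W)\to\E(X,W)\to0.
\end{equation}
Thus $\E(X,-)$ is right exact on $\mod A$. If $Y$ is two-term as well, then $\E^i(X,Y)=0$ for $i\geq2$. We will freely use the isomorphisms
\[\Hom(X,W)\cong\Hom_A(H^0X,W),\qquad \E(X,Y)\cong\E(X,H^0Y).\]
We denote by $\W_X$ the category of those $W$ for which the middle map in \eqref{eq:four} is bijective.

\subsection{$\tau$-tilting theory}
A pair $(U,Q)$ with $Q$ projective is \emph{$\tau$-rigid} if $\Hom_A(U,\tau U)=0=\Hom_A(Q,U)$, and \emph{$\tau$-tilting} if moreover $|U|+|Q|=|A|$. All pairs below are basic and taken up to isomorphism. The bold letter $\bU$ stands for the direct sum of $Q[1]$ and a minimal projective presentation of $U$.

\begin{theorem}[{\cite[Sections 2 and 3]{AIR}}]\label{thm:AIR}
Let $(U,Q)$ be a $\tau$-rigid pair and $(M,P)$ a $\tau$-tilting pair.
\begin{itemize}
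\item[(i)] The map $(U,Q)\mapsto\bU$ is a bijection onto the basic two-term presilting complexes. The $\tau$-tilting pairs correspond to the silting complexes.
\item[(ii)] Both $\Fac U$ and ${}^\bot(\tau U)\cap Q^\bot=\{W\mid\E(\bU,W)=0\}$ are torsion classes, and $\Fac M=\{W\mid \E(\bM,W)=0\}$.
\item[(iii)] The map $(M,P)\mapsto\Fac M$ is a bijection onto the functorially finite torsion classes. The pair $(M,P)$ lies in the face of $(U,Q)$ if and only if $\Fac U\subseteq\Fac M\subseteq{}^\bot(\tau U)\cap Q^\bot$.
\end{itemize}
\end{theorem}

We write $t_UW$ for the torsion part of a module $W$ with respect to $(\Fac U,U^\bot)$. For torsion classes, $\T'\lessdot\T$ means that $\T$ covers $\T'$. For a brick $D$, let $\Filt D$ be the category of modules filtered by $D$. Every nonzero $W\in\Filt D$ has an endomorphism
\begin{equation}\label{eq:endo}
W\twoheadrightarrow D\hookrightarrow W.
\end{equation}
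In particular, $D$ is the only brick in $\Filt D$.

\begin{theorem}\label{thm:cover}
Let $\T'\subseteq\T$ be torsion classes in $\mod A$.
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 3.3]{DIRRT})} We have $\T'\lessdot\T$ if and only if $\T\cap\T'^\bot=\Filt D$ for a brick $D$, called the \emph{label} of the cover.
\item[(ii)] {\rm(\cite[Theorem 2.33]{AIR}, \cite[Theorem 3.1]{DIJ})} If one member of a cover is functorially finite, then so is the other. A $\tau$-tilting pair $(N,R)$ is a left mutation of $(M,P)$ if and only if $\Fac N\lessdot\Fac M$.
\end{itemize}
\end{theorem}

For example, if $S$ is simple, then ${}^\bot S\lessdot\mod A$ has label $S$. So ${}^\bot S$ is the torsion class of a left mutation of $(A,0)$.

\begin{theorem}[{\cite[Section 3]{Ja}, \cite[Theorem 4.12]{DIRRT}}]\label{thm:Jasso}
Let $(U,Q)$ be a $\tau$-rigid pair. Then $\W:=\W_{\bU}=U^\bot\cap{}^\bot(\tau U)\cap Q^\bot$ is wide, that is, closed under kernels, cokernels and extensions. It is equivalent to $\mod A_{(U,Q)}$ for a basic algebra $A_{(U,Q)}$ with $|A|-|U|-|Q|$ simple modules.

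The map $\T\mapsto\W\cap\T$ is an isomorphism from the interval $[\Fac U,{}^\bot(\tau U)\cap Q^\bot]$ to the poset of torsion classes of $\W$. Its inverse is $\mathcal G\mapsto\Fac U*\mathcal G$, and both maps preserve functorial finiteness.
\end{theorem}

The next result is needed only in Section \ref{sec:5}.

\begin{theorem}[{\cite[Theorems 6.5, 4.1, 4.2 and 5.4]{DIJ}}]\label{thm:DIJ}
The following statements hold.
\begin{itemize}
\item[(i)] A two-term presilting complex $X$ is determined up to isomorphism by its $g$-vector $[X^0]-[X^{-1}]$.
\item[(ii)] Suppose that $A$ has finitely many $\tau$-tilting pairs. Then it has as many bricks as indecomposable $\tau$-rigid modules. The simplicial complex of $\tau$-rigid pairs is homeomorphic to a sphere of dimension $|A|-1$.
\end{itemize}
\end{theorem}

\subsection{Silting theory}
Let $\D$ be a Hom-finite Krull--Schmidt triangulated $K$-category having a silting object. Here $U$ is \emph{presilting} if $\E^i(U,U)=0$ for all $i>0$, and \emph{silting} if also $\thick U=\D$. Basic silting objects are ordered by putting $N\leq M$ if $\E^i(M,N)=0$ for all $i>0$. Let $M=L\oplus X$ be basic silting with $X$ indecomposable. The \emph{left mutation} of $M$ at $X$ replaces $X$ by the cone of its minimal left $\add L$-approximation.

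\begin{theorem}[{\cite[Theorems 2.27 and 2.35]{AI}}]\label{thm:AI}
The indecomposable summands of a basic silting object give a basis of $\K_0(\D)$. The left mutations are exactly the covers in the poset of basic silting objects.
\end{theorem}

\begin{theorem}[{\cite[Section 3]{IY}}]\label{thm:IY}
Let $U$ be basic presilting and let $\pi:\D\to\D/\thick U$ be the quotient functor. Then $\D/\thick U$ is Hom-finite and Krull--Schmidt.
\begin{itemize}
\item[(i)] If $\E^i(U,Z)=0=\E^i(Z,U)$ for all $i>0$, then $\E^i(Z,Z)\cong\E^i(\pi Z,\pi Z)$ for all $i>0$.
\item[(ii)] The map $T\mapsto(\pi T)^\flat$ is an isomorphism from the poset of basic silting objects of $\D$ having $U$ as a summand to the poset of basic silting objects of $\D/\thick U$.
\end{itemize}
\end{theorem}

\section{Relative Bongartz completions in $\tau$-tilting theory}\label{sec:3}

\subsection{The obstruction to completion}
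We begin in the category $\D$, since the same computation serves in Section \ref{sec:4}. Let $U$ be presilting, let $E=\End(U)$, and let $V$ be an object with
\begin{equation}\label{eq:close}
\E^i(U,V)=0=\E^i(V,U)\qquad\text{for all }i\geq2.
\end{equation}
Composition makes $\E(U,V)$ a right $E$-module and $\E(V,U)$ a left $E$-module. Put
\[\Ob(U,V):=\E(U,V)\otimes_E\E(V,U).\]
Choose triangles
\begin{gather}
V[-1]\xrightarrow{\ f\ }U'\xrightarrow{\ j\ }X\xrightarrow{\ p\ }V,\label{eq:tri1}\\
X\longrightarrow Z\longrightarrow U''\xrightarrow{\ g\ }X[1],\label{eq:tri2}
\end{gather}
where $f$ is a minimal left and $g$ a minimal right $\add U$-approximation. We write $Z_U(V):=Z$.

\begin{proposition}\label{pro:formula}
The following statements hold.
\begin{itemize}
\item[(i)] $\E^i(U,Z)=0=\E^i(Z,U)$ for all $i\geq1$.
\item[(ii)] If $V$ is presilting, then $\E^i(Z,Z)=0$ for $i\geq2$, and $\E(Z,Z)\cong\Ob(U,V)$.
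\end{itemize}
\end{proposition}

\begin{proof}
Throughout, $i\geq1$.

(i) Triangle \eqref{eq:tri1} gives an exact sequence
\[\E^{i-1}(U',U)\to\E^i(V,U)\to\E^i(X,U)\to0.\]
Its first map is surjective, by the choice of $f$ if $i=1$ and by \eqref{eq:close} if $i\geq2$. So $\E^i(X,U)=0$, and \eqref{eq:tri2} yields $\E^i(Z,U)=0$.

As $U$ is presilting, $p$ induces isomorphisms $\E^i(U,X)\cong\E^i(U,V)$. Hence the first map in the exact sequence
\[\E^{i-1}(U,U'')\to\E^i(U,X)\to\E^i(U,Z)\to0\]
is surjective, by the choice of $g$ if $i=1$ and by \eqref{eq:close} if $i\geq2$. So $\E^i(U,Z)=0$. We also see that $g':=p[1]\circ g$ is a right $\add U$-approximation of $V[1]$.

(ii) By (i) and \eqref{eq:tri2}, we have $\E^i(Z,Z)\cong\E^i(X,Z)$. Since $\E^i(X,U'')=0$, this is the cokernel of the map $\E^{i-1}(X,U'')\to\E^i(X,X)$ induced by $g$. The groups $\E^k(X,U')$ and $\E^k(V,V)$ vanish for all $k\geq1$, so $p$ and $j$ induce isomorphisms
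\[\E^i(X,X)\cong\E^i(X,V)\cong\E^i(U',V).\]
The last group is zero for $i\geq2$. For $i=1$ we obtain
\[\E(Z,Z)\cong\E(U',V)/I,\qquad I=\{g'hj\mid h\in\Hom(X,U'')\}.\]

On the other hand, \eqref{eq:tri1} gives an exact sequence of left $E$-modules
\[\Hom(X,U)\to\Hom(U',U)\to\E(V,U)\to0.\]
Apply $\E(U,V)\otimes_E-$. Since $U'\in\add U$, composition identifies the new middle term with $\E(U',V)$. The image of the new first term is spanned by the maps $\alpha hj$ with $h:X\to U$ and $\alpha:U\to V[1]$. This span is $I$, because $g'$ is a right $\add U$-approximation. Therefore $\Ob(U,V)\cong\E(U',V)/I$.
\end{proof}

For two-term complexes, \eqref{eq:close} is automatic. In this case there is a second description of $\E(Z,Z)$, which does not require $V$ to be presilting.

\begin{lemma}\label{lem:twoterm}
Let $\bU$ be a two-term presilting complex, $V$ any two-term complex, and $Z=Z_{\bU}(V)$.
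\begin{itemize}
\item[(i)] The complex $Z$ is two-term, and $\E^i(Z,W)\cong\E^i(V,W)$ naturally in $W\in\W_{\bU}$, for all $i$. In particular, $\W_{\bU\oplus Z}=\W_{\bU}\cap\W_V$.
\item[(ii)] The functor $\Hom(V,-)$ on $\W_{\bU}$ is represented by a module $W_V\in\W_{\bU}$, and $\E(Z,Z)\cong\E(V,W_V)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from the two triangles, since $\E^i(\bU,W)=0$ for all $i$.

(ii) Put $U=H^0\bU$, $H=H^0Z$ and $W_V=H/t_UH\in U^\bot$. By Proposition \ref{pro:formula} (i) we have $\E(\bU,H)=0$. Hence $\E(\bU,W_V)=0$, and $W_V\in\W_{\bU}$. For $W\in\W_{\bU}\subseteq U^\bot$ there are natural isomorphisms
\[\Hom_A(W_V,W)\cong\Hom_A(H,W)\cong\Hom(Z,W)\cong\Hom(V,W).\]
Moreover $\E(Z,U)\cong\E(Z,\bU)=0$, so $\E(Z,t_UH)=0$ by right exactness. It follows that
\[\E(Z,Z)\cong\E(Z,H)\cong\E(Z,W_V)\cong\E(V,W_V).\qedhere\]
\end{proof}

\subsection{Admissible pairs and their completions}
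For the rest of this section, $(U,Q)$ is a fixed $\tau$-rigid pair and $\W=\W_{\bU}$.

Let $(M,P)$ be a $\tau$-tilting pair. Since $\W$ is wide, $(\W\cap\Fac M,\W\cap M^\bot)$ is a torsion pair in $\W$ if and only if $t_M(\W)\subseteq\W$. This holds when $(M,P)$ lies in the face of $(U,Q)$. Indeed, for $W\in\W$, the module $t_MW$ then belongs to ${}^\bot(\tau U)\cap Q^\bot$, and it belongs to $U^\bot$ as a submodule of $W$. By Theorem \ref{thm:Jasso}, a pair in the face is therefore determined by either of $\W\cap\Fac M$ and $\W\cap M^\bot$.

\begin{definition}
Let $(M,P)$ be a $\tau$-tilting pair.
\begin{itemize}
\item[(i)] The \emph{left Bongartz completion} $B^-_{(U,Q)}(M,P)$ is the pair $(M^-,P^-)$ in the face of $(U,Q)$ with $\W\cap\Fac M^-=\W\cap\Fac M$, if there is one.
\item[(ii)] The \emph{right Bongartz completion} $B^+_{(U,Q)}(M,P)$ is the pair $(M^+,P^+)$ in the face of $(U,Q)$ with $\W\cap(M^+)^\bot=\W\cap M^\bot$, if there is one.
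\item[(iii)] The pair $(M,P)$ is \emph{admissible} if $\Ob(\bU,\bM)=0$.
\end{itemize}
\end{definition}

By Theorem \ref{thm:Jasso}, (i) is equivalent to \cite[Definition 3.3]{CWZ}. Part (ii) is \cite[Definition 5.2]{CWZ}, translated by the duality $\mathbb D$.

\begin{theorem}\label{thm:criterion}
Let $(M,P)$ be a $\tau$-tilting pair and $Z=Z_{\bU}(\bM)$. The following are equivalent.
\begin{itemize}
\item[(a)] $(M,P)$ is admissible.
\item[(b)] $\bU\oplus Z$ is a two-term silting complex.
\item[(c)] $B^-_{(U,Q)}(M,P)$ and $B^+_{(U,Q)}(M,P)$ exist and are equal.
\item[(d)] $(\W\cap\Fac M,\W\cap M^\bot)$ is a torsion pair in $\W$, that is, $t_M(\W)\subseteq\W$.
\end{itemize}
When they hold, $\Fac U*(\W\cap\Fac M)$ is functorially finite, and both completions correspond to $(\bU\oplus Z)^\flat$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): The complex $\bU\oplus Z$ is two-term, and it is presilting by Proposition \ref{pro:formula}. Its thick closure contains $\bM$, so it is silting.

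(b)$\Rightarrow$(c): Let $(M',P')$ be the pair of $(\bU\oplus Z)^\flat$, and let $W\in\W$. By Lemma \ref{lem:twoterm} (i),
\[W\in\Fac M'\iff\E(Z,W)=0\iff\E(\bM,W)=0\iff W\in\Fac M.\]
The same argument with $\Hom$ in place of $\E$ gives $\W\cap M'^\bot=\W\cap M^\bot$. So $(M',P')$ is both the left and the right completion. With Theorem \ref{thm:Jasso}, this also proves the final assertion.

(c)$\Rightarrow$(d): We saw above that (d) holds for pairs in the face. Apply this to the common completion.

(d)$\Rightarrow$(a): The module $W_{\bM}$ of Lemma \ref{lem:twoterm} has no nonzero map to $\W\cap M^\bot$. By (d), it lies in $\Fac M$. Hence $\Ob(\bU,\bM)\cong\E(Z,Z)\cong\E(\bM,W_{\bM})=0$.
\end{proof}

In particular, $(A,0)$ is admissible. So is every pair in the face, and such a pair is its own completion.

\begin{corollary}\label{cor:mixed}
A $\tau$-tilting pair $(M,P)$ is admissible provided that each indecomposable summand $(U_j,Q_j)$ of $(U,Q)$ satisfies
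\[\Fac M\subseteq{}^\bot(\tau U_j)\cap Q_j^\bot\qquad\text{or}\qquad\Fac U_j\subseteq\Fac M.\]
If $(U,Q)$ is indecomposable, this condition is also necessary.
\end{corollary}

\begin{proof}
The two alternatives say that $\E(\bU_j,\bM)=0$ and that $\E(\bM,\bU_j)=0$, respectively. The space $\Ob(\bU,\bM)$ is a quotient of $\bigoplus_j\E(\bU_j,\bM)\otimes_K\E(\bM,\bU_j)$, which proves sufficiency. If $\bU$ is indecomposable, then $E=\End(\bU)$ is local. Every nonzero finite dimensional left or right $E$-module maps onto $E/\operatorname{rad}E$, so a tensor product of two such modules is nonzero.
\end{proof}

\subsection{Compatibility between relative Bongartz completions and mutations}

\begin{definition}
A left mutation from $(M,P)$ to $(N,R)$ with label $D$ is \emph{compatible} with $(U,Q)$ if one of the following holds:
\begin{itemize}
\item $D\in\W$, and $\W\cap\Fac N\lessdot\W\cap\Fac M$ is a cover in $\W$;
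\item $D\notin\W$, and $\W\cap\Fac N=\W\cap\Fac M$.
\end{itemize}
\end{definition}

Under \eqref{eq:H}, the conditions $D\in\W$ and $D\in U^\bot$ are equivalent. So compatibility is the conclusion of \cite[Theorem 3.11 (i), (ii)]{CWZ}.

\begin{theorem}\label{thm:main}
Let $(M,P)$ be any $\tau$-tilting pair, and let $(N,R)$ be a left mutation of it with label $D$.
\begin{itemize}
\item[(i)] If $D\in\W$, then $\W\cap\Fac N\lessdot\W\cap\Fac M$ is a cover in $\W$ with label $D$.
\item[(ii)] If $(N,R)$ is admissible, then the mutation is compatible with $(U,Q)$.
\item[(iii)] If $(N,R)$ is admissible, then both $B^-_{(U,Q)}(N,R)$ and $B^-_{(U,Q)}(M,P)$ exist. The first is a left mutation of the second if $D\in\W$, and they are equal if $D\notin\W$.
\item[(iv)] If $(M,P)$ is admissible, then the mutation is compatible with $(U,Q)$ if and only if $(N,R)$ is admissible.
\end{itemize}
\end{theorem}

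\begin{proof}
Put $\mathcal G=\W\cap\Fac M$ and $\mathcal G'=\W\cap\Fac N$. For each $W\in\mathcal G$ we have
\begin{equation}\label{eq:quot}
W/t_NW\in\Fac M\cap N^\bot=\Filt D.
\end{equation}

(i) We have $\Filt D\subseteq\W$, and so $\Filt D\subseteq\mathcal G\cap\mathcal G'^\bot$. Since $\W$ is closed under kernels, \eqref{eq:quot} gives
\begin{equation}\label{eq:tN}
t_N(\mathcal G)\subseteq\mathcal G'.
\end{equation}
Thus any $W\in\mathcal G\cap\mathcal G'^\bot$ has $t_NW=0$, and lies in $\Filt D$. Now apply Theorem \ref{thm:cover} (i) in $\W\simeq\mod A_{(U,Q)}$.

(ii) By (i), we may assume $D\notin\W$. Let $W\in\mathcal G$. By Theorem \ref{thm:criterion} (d), the module $W/t_NW$ lies in $\W$. If it were nonzero, then by \eqref{eq:quot} and \eqref{eq:endo} it would have an endomorphism with image $D$. This is impossible, because $\W$ is closed under images. Hence $W\in\mathcal G'$, and $\mathcal G=\mathcal G'$.

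(iii) By Theorem \ref{thm:criterion}, the torsion class $\Fac U*\mathcal G'$ is functorially finite. By (ii) and Theorem \ref{thm:Jasso}, the class $\Fac U*\mathcal G$ covers it if $D\in\W$ and equals it otherwise. The claim follows from Theorem \ref{thm:cover} (ii).

(iv) One implication is (ii). Suppose that the mutation is compatible. Then \eqref{eq:tN} holds: we proved it for $D\in\W$, and it is clear if $\mathcal G=\mathcal G'$. For $W\in\W$, admissibility of $(M,P)$ gives $t_MW\in\mathcal G$. Therefore $t_NW=t_N(t_MW)\in\W$, and $(N,R)$ is admissible by Theorem \ref{thm:criterion}.
\end{proof}

\begin{corollary}\label{cor:range}
The following statements hold.
\begin{itemize}
\item[(i)] Consider a sequence of left mutations starting at an admissible pair, for instance at $(A,0)$. All its mutations are compatible with $(U,Q)$ if and only if all its terms are admissible.
\item[(ii)] All left mutations in $\mod A$ are compatible with $(U,Q)$ if and only if all $\tau$-tilting pairs are admissible, if and only if $\W$ is a Serre subcategory.
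\end{itemize}
\end{corollary}

\begin{proof}
(i) Apply Theorem \ref{thm:main} (iv) repeatedly.

(ii) If $\W$ is Serre, then all pairs satisfy Theorem \ref{thm:criterion} (d). If all pairs are admissible, then all left mutations are compatible. Suppose now that all left mutations are compatible. Let $W$ be a simple object of $\W$, and let $S$ be a simple quotient module of $W$. The cover ${}^\bot S\lessdot\mod A$ has label $S$, and $W\notin{}^\bot S$. Compatibility forces $S\in\W$, so $W\cong S$. Thus $\W$ is the extension closure of a set of simple modules.
\end{proof}

\begin{example}
Let $A$ be the path algebra of $1\to2$ and $(U,Q)=(S_1,0)$, so that $\W=\add P_1$. Of the five torsion classes, $0$, $\add S_1$ and $\Fac P_1$ satisfy \eqref{eq:H}. The class $\mod A$ is admissible too, and $\add S_2$ is not. Accordingly, the cover $\add S_2\lessdot\mod A$ is not compatible: its label $S_1$ is outside $\W$, yet it changes the intersection with $\W$.

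Now take $(U,Q)=(S_1\oplus P_1,0)$. Then $\W=0$, so $\add S_2$ becomes admissible, although the summand $S_1$ violates both alternatives of Corollary \ref{cor:mixed}. So it matters that the tensor product is taken over $\End(\bU)$.

More generally, let $e$ be an idempotent of any algebra $A$, and let $\bU$ be a basic two-term silting object of $\K^b(\add eA)$. Then $\W=\mod(A/AeA)$, so every pair is admissible. Hypothesis \eqref{eq:H} holds for every pair only when $\bU=eA$.
\end{example}

The next result extends \cite[Corollary 3.12]{CWZ}. Shortening a path by projecting it to a face is an argument that goes back to \cite{STT}.

\begin{corollary}\label{cor:path}
Suppose that two pairs in the face of $(U,Q)$ are joined by a path of length $\ell$ consisting of admissible pairs. Then they are joined inside the face by a path of length at most $\ell$. If the given path leaves the face, the new one can be chosen strictly shorter.
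\end{corollary}

\begin{proof}
Apply $B^-_{(U,Q)}$ to the path and use Theorem \ref{thm:main} (iii). Suppose that some edge leaves the face at a pair $(M,P)$. Let $\mathbf L$ be the maximal common summand of its two ends, and let $D$ be its label. Then $D\in\W_{\mathbf L}$ by Theorem \ref{thm:AIR} (iii), and $\bM\in\add(\mathbf L\oplus\bU)$. Hence $\W_{\mathbf L}\cap\W\subseteq\W_{\bM}=0$. So $D\notin\W$, and the edge is contracted.
\end{proof}

\subsection{Application to maximal green sequences}
A \emph{maximal green sequence} for a torsion class $\T$ is a finite chain $0=\T_0\lessdot\dots\lessdot\T_m=\T$. For $\T=\mod A$, it is called a maximal green sequence of $A$. By Theorem \ref{thm:cover} (ii), each $\T_i$ is the torsion class of a $\tau$-tilting pair $(M_i,P_i)$.

\begin{theorem}\label{thm:green}
Let $\T_0\lessdot\dots\lessdot\T_m$ be a maximal green sequence for a torsion class containing $\W$, with labels $D_1,\dots,D_m$. The following are equivalent.
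\begin{itemize}
\item[(a)] All pairs $(M_i,P_i)$ are admissible.
\item[(b)] The bricks $D_i$ that lie in $\W$, in their given order, are the labels of a maximal green sequence of $\W\simeq\mod A_{(U,Q)}$.
\end{itemize}
They hold if every indecomposable summand $(U_j,Q_j)$ of $(U,Q)$ either occurs as a summand of some $(M_i,P_i)$ or satisfies $\T_m\subseteq{}^\bot(\tau U_j)\cap Q_j^\bot$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): Intersect the chain with $\W$ and apply Theorem \ref{thm:main} (i) and (ii).

(b)$\Rightarrow$(a): Let $D_{i_1},\dots,D_{i_k}$ be the labels lying in $\W$, and let $W\in\W$. Its torsion parts along the maximal green sequence of $\W$ form a filtration $0=W_0\subseteq\dots\subseteq W_k=W$ with $W_s/W_{s-1}\in\Filt D_{i_s}$. We have $D_l\in\T_i$ for $l\leq i$, and $D_l\in\T_i^\bot$ for $l>i$. So $t_{M_i}W$ is one of the $W_s$, and it lies in $\W$.

For the last assertion, suppose that $(U_j,Q_j)$ is a summand of $(M_l,P_l)$. Then the first alternative of Corollary \ref{cor:mixed} holds for $i\leq l$, and the second for $i\geq l$. If instead $\T_m\subseteq{}^\bot(\tau U_j)\cap Q_j^\bot$, the first holds for all $i$.
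\end{proof}

The case $\T_m={}^\bot(\tau U)\cap Q^\bot$ recovers \cite[Theorem 3.16]{CWZ}.

\section{Relative Bongartz completions in silting theory}\label{sec:4}

Let $U$ be a basic presilting object of $\D$, and let $\pi:\D\to\D'=\D/\thick U$ be the quotient functor. No object in this section is assumed to be two-term.

\begin{definition}
A basic silting object $T$ of $\D$ is \emph{admissible} if $\pi T$ is silting. In that case $B_U(T)$ denotes the basic silting object which has $U$ as a summand and satisfies $\add\pi B_U(T)=\add\pi T$. It exists and is unique by Theorem \ref{thm:IY} (ii).
\end{definition}

\begin{theorem}\label{thm:silting}
The following statements hold.
\begin{itemize}
\item[(i)] Let $T$ be basic silting, with $\E^i(U,T)=0=\E^i(T,U)$ for $i\geq2$. Then $T$ is admissible if and only if $\Ob(U,T)=0$, and in this case $B_U(T)=(U\oplus Z_U(T))^\flat$.
\item[(ii)] Let $M$ and $N$ be any admissible basic silting objects such that $N$ is a left mutation of $M$. Then $B_U(N)$ equals $B_U(M)$ or is a left mutation of it.
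\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $\pi T\cong\pi Z_U(T)$, and this object generates $\D'$ as a thick subcategory. The claim follows from Proposition \ref{pro:formula} and Theorem \ref{thm:IY} (i).

(ii) Write $M=L\oplus X$ and $N=L\oplus Y$, with $X$ indecomposable and a triangle $X\to L'\to Y\to X[1]$, where $L'\in\add L$. The map $\K_0(\D)\to\K_0(\D')$ is surjective. So the quotient of $\K_0(\D')$ by the classes of the summands of $\pi L$ is generated by $[\pi X]$. By Theorem \ref{thm:AI}, up to isomorphism at most one indecomposable summand of $\pi M$ lies outside $\add\pi L$.

If there is none, then $\pi L$ is silting. Counting summands gives $\add\pi M=\add\pi L=\add\pi N$, so $B_U(M)=B_U(N)$.

Otherwise $\pi X\cong X_0^a\oplus L_0$, where $a\geq1$, $L_0\in\add\pi L$, and $X_0\notin\add\pi L$ is indecomposable. As $\pi N$ is silting, $\E(\pi Y,\pi L)=0$. Hence $\pi X\to\pi L'$ is a left $\add\pi L$-approximation. It is the direct sum of a minimal one and a map $0\to L_1$ with $L_1\in\add\pi L$. Thus $\pi Y\cong Y_0^a\oplus L_1$, where $Y_0$ is the cone of the minimal left $\add\pi L$-approximation of $X_0$. So $(\pi N)^\flat$ is a left mutation of $(\pi M)^\flat$.

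By Theorems \ref{thm:AI} and \ref{thm:IY} (ii), $B_U(M)$ covers $B_U(N)$ among the basic silting objects having $U$ as a summand. If $T$ is any basic silting object with $B_U(N)\leq T\leq B_U(M)$, then $U\oplus T$ is silting, and so $U\in\add T$. Hence $B_U(M)$ covers $B_U(N)$ among all basic silting objects, and Theorem \ref{thm:AI} finishes the proof.
\end{proof}

\begin{remark}
By (i) and Theorem \ref{thm:criterion}, these notions agree with those of Section \ref{sec:3} for two-term complexes. If $\E(U,T)=0$ in (i), then $U''=0$ in \eqref{eq:tri2}, and $B_U(T)$ is the object $B_U^-(T)$ of \cite{CWZ}. So Theorem \ref{thm:silting} extends \cite[Proposition 4.3 and Theorem 4.5]{CWZ}.
\end{remark}

\section{Relative Bongartz completions outside the admissible range}\label{sec:5}

\subsection{Failure of existence}

\begin{theorem}\label{thm:existence}
Let $B$ be any algebra and $L\in\mod B$. There exist an algebra $A$, a $\tau$-rigid pair $(U,Q)$, a left mutation $(N,R)$ of $(A,0)$, and an equivalence $\W_{\bU}\simeq\mod B$ which takes $\W_{\bU}\cap\Fac N$ to ${}^\bot L$.
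\end{theorem}

\begin{proof}
Choose an exact sequence of left $B$-modules $0\to X\xrightarrow{\iota}Y\to\mathbb DL\to0$ with $Y=B^m$. Put
\[A=\begin{pmatrix}B&X&Y\\0&K&K\\0&0&K\end{pmatrix},\]
where the product $X\times K\to Y$ is given by $\iota$. Let $\varepsilon_0,\varepsilon_1,\varepsilon_2$ be the diagonal idempotents. An $A$-module $W$ consists of a $B$-module $W_0$, vector spaces $W_1,W_2$, and linear maps
\[\alpha:W_0\otimes_BX\to W_1,\qquad\beta:W_0\otimes_BY\to W_2,\qquad u:W_1\to W_2\]
with $u\alpha=\beta(1\otimes\iota)$.

Consider the complexes $\bU'=(\varepsilon_2A\to\varepsilon_1A)$ and $V=(\varepsilon_2A\to(\varepsilon_0A)^m)$, given by left multiplication with $1\in K$ and with the standard basis of $Y$. For these, the middle map of \eqref{eq:four} is $u$ and $\beta$, respectively. The module $S=H^0\bU'$ is simple with $S\varepsilon_2=0$, so $\E(\bU',\bU')=0=\E(V,\bU')$. The map $\beta$ is bijective for the module $\varepsilon_0A$, and $H^0V\in\Fac\varepsilon_0A$, so $\E(V,V)=0$. By Proposition \ref{pro:formula}, the complex $\bU=(\bU'\oplus Z_{\bU'}(V))^\flat$ is presilting.

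By Lemma \ref{lem:twoterm} (i), $\W_{\bU}$ consists of the modules with $u$ and $\beta$ bijective. So $W\mapsto W_0$ is an equivalence $\W_{\bU}\to\mod B$. Its inverse is given by $W_1=W_2=W_0\otimes_BY$ and $\alpha=1\otimes\iota$. Let $(N,R)$ be the left mutation of $(A,0)$ with $\Fac N={}^\bot S$. For $W\in\W_{\bU}$ we have
\[\Hom_A(W,S)\cong\mathbb D\Coker\alpha\cong\mathbb D(W_0\otimes_B\mathbb DL)\cong\Hom_B(W_0,L).\qedhere\]
\end{proof}

\begin{example}
Let $B$ be the Kronecker algebra and $L$ an indecomposable module of dimension vector $(1,1)$. Then ${}^\bot L$ contains all preinjective modules and no nonzero preprojective module. Nonzero regular modules have self-extensions, so every $\tau$-rigid module $M$ in ${}^\bot L$ is preinjective. For such $M$, the class $\Fac M$ has finitely many indecomposables. Hence ${}^\bot L$ is not functorially finite, and $B^-_{(U,Q)}(N,R)$ does not exist.

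For arbitrary $B$, take $L=\mathbb DB$, so that ${}^\bot L=0$. The left completions of the adjacent pairs $(A,0)$ and $(N,R)$ are then the largest and the smallest vertex of the face.
\end{example}

\begin{remark}\label{rem:existence}
Conversely, $\W\cap\Fac M$ always has the form $\W\cap{}^\bot L$ with $L\in\W$. Indeed, the contravariant functor $\mathbb D\E(\bM,-)$ on $\W\simeq\mod A_{(U,Q)}$ is left exact, and hence representable. So the classes that occur are exactly the cocompact torsion classes, which are studied in \cite{As}.

Admissibility is not necessary for the mere existence of the left completion, which is automatic for $\tau$-tilting finite algebras \cite[Corollary 3.9]{CWZ}. We give no criterion for existence alone. By the above, that problem is equivalent to deciding, for arbitrary $B$ and $L$, whether ${}^\bot L$ is functorially finite.
\end{remark}

\subsection{Failure of compatibility for every construction}

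\begin{definition}
A \emph{retraction} onto the face of $(U,Q)$ is a map from the set of all $\tau$-tilting pairs to the vertices of the face, which fixes those vertices and sends adjacent pairs to adjacent or equal pairs.
\end{definition}

Any everywhere defined completion with the properties in \cite[Corollary 3.6 and Theorem 3.11 (iii)]{CWZ} would be a retraction. Retractions exist if $|A|\leq2$, since a face is then a vertex, an edge or the whole graph.

For $m=1,2$, let $\Lambda_m$ be the algebra with vertices $1,2,3$, arrows
\[a_1,\dots,a_m:1\to2,\qquad b_1,\dots,b_m:2\to3,\qquad c:1\to3,\]
and relations $a_ib_j=0$ for all $i,j$. Paths are composed from left to right, and modules are viewed as representations. The complex $\bU=(P_3\xrightarrow{c}P_1)$ is presilting, because $c$ spans $\Hom(P_3,P_1)$. It corresponds to the pair $(U,0)$ with $U=P_1/c\Lambda_m$. The category $\W=\W_{\bU}$ consists of the representations in which $c$ is bijective.

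\begin{theorem}\label{thm:retract}
For $m=1,2$, there is no retraction onto the face of $(U,0)$. Moreover:
\begin{itemize}
\item[(i)] $\Lambda_1$ is a representation-finite gentle algebra.
\item[(ii)] Over $\Lambda_2$, two vertices of the face are joined by seven mutations, but by no path inside the face.
\end{itemize}
\end{theorem}

\begin{proof}
We use four bricks in $\W$. One is $S_2$, and another is the module $C$ of dimension vector $(1,0,1)$ with $c=1$. The remaining two, $G$ and $H$, have dimension vector $(1,1,1)$. In $G$ we put $a_1=c=1$, in $H$ we put $b_1=c=1$, and all other arrows act as zero. There are exact sequences
\begin{equation}\label{eq:GH}
0\to S_2\to G\to C\to0,\qquad0\to C\to H\to S_2\to0.
\end{equation}
They display the only nonzero proper submodules of $G$ and $H$ that lie in $\W$. Also $\Hom(G,S_2)=0=\Hom(H,C)$.

\smallskip
\emph{The case $m=1$.} The algebra is gentle, and its strings are the subwalks of
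\[2\xleftarrow{\ a_1\ }1\xrightarrow{\ c\ }3\xleftarrow{\ b_1\ }2.\]
There are no bands, so by \cite{BR} the indecomposable modules are the nine string modules. The longest one has $S_2$ in both its top and its socle, and is not a brick. The other eight are $G$, $H$, and one brick for each dimension vector in $\{0,1\}^3$ other than $(0,0,0)$ and $(1,1,1)$.

By Theorem \ref{thm:DIJ} (ii), the exchange graph is the dual graph of a triangulated $2$-sphere. The dual $2$-cells are bounded by the faces of the indecomposable presilting complexes $\bU'$. Such a face is the exchange graph of an algebra with two simple modules, so its edges correspond to the indecomposable $\tau$-rigid pairs of that algebra. By Theorem \ref{thm:DIJ} (ii) again, it is a cycle of length $2+s$, where $s$ is the number of bricks in $\W_{\bU'}$. The bricks in $\W$ are $S_2,C,G,H$, so the face of $\bU$ is a hexagon.

We claim that all the other cycles have length at most five. Suppose that $\W_{\bU'}$ contains four bricks. By \eqref{eq:four}, their dimension vectors are orthogonal to the $g$-vector $g'$ of $\bU'$, which is nonzero. A plane through the origin contains at most three nonzero vectors of $\{0,1\}^3$. Hence $G,H\in\W_{\bU'}$. Then $\W_{\bU'}$ contains the image $C$ and the kernel $S_2$ of the composite $G\to C\to H$. It follows that $g'=k(1,0,-1)$ for some integer $k$. Since $S_1$ is a quotient of $C$, we have $\E(\bU',S_1)=0$, and so $k=\dim\Hom(\bU',S_1)\geq0$. Theorem \ref{thm:DIJ} (i) gives $\bU'\cong\bU^{\oplus k}$. Thus $\bU'\cong\bU$, which proves the claim.

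Suppose that $r$ is a retraction, and identify the vertices of the hexagon with $\mathbb Z/6$ in cyclic order. For adjacent pairs $x,y$, let $\omega(x,y)\in\{-1,0,1\}$ represent $r(y)-r(x)$. Then $\omega(y,x)=-\omega(x,y)$. The sum of $\omega$ along a closed walk is divisible by six, so it is zero along every cycle of length at most five. Along the hexagon it is $\pm6$. Now orient the sphere and add up the sums along the boundaries of all $2$-cells. The total is $\pm6$. But each edge occurs once in each direction, so the total is zero, a contradiction.

\smallskip
\emph{The case $m=2$.} It suffices to prove (ii), since a retraction would move the path into the face. Write $A=\Lambda_2$, and let $Y$ be the cokernel of the map $P_2\to P_1^2$ with components $a_1,a_2$. By \eqref{eq:four} and Theorem \ref{thm:AIR} (ii), a representation $W$ satisfies:
\begin{itemize}
\item $W\in{}^\bot(\tau U)$ if $c:W_1\to W_3$ is surjective;
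\item $W\in{}^\bot(\tau Y)$ if $(a_1,a_2):W_1^2\to W_2$ is surjective;
\item $W\in{}^\bot(\tau S_2)$ if $W_3=0$.
\end{itemize}
The first two conditions hold on $\Fac P_1$, which contains $Y$ and $U$. It follows that
\begin{gather*}
(P_1\oplus Y\oplus U,0),\quad(P_1\oplus Y\oplus P_3,0),\quad(A,0),\quad(P_2\oplus P_3,P_1),\\
(P_3,P_1\oplus P_2),\quad(0,A),\quad(S_2,P_1\oplus P_3),\quad(S_2\oplus U,P_3)
\end{gather*}
are $\tau$-tilting pairs. Consecutive ones differ in one summand, and both ends lie in the face. The torsion class of the first pair contains $G$. That of the last contains neither $G$ nor $H$. So it is enough to show that the property
\begin{equation}\label{eq:inv}
G\in\Fac M\quad\text{or}\quad H\in\Fac M
\end{equation}
is unchanged by mutations inside the face.

Twist modules by the automorphism of $A$ that exchanges $a_1$ with $a_2$ and $b_1$ with $b_2$. This preserves $g$-vectors. By Theorem \ref{thm:DIJ} (i), it fixes every $\tau$-tilting pair up to isomorphism, and hence the label of every mutation. It fixes neither $G$ nor $H$. So neither is the label of a mutation.

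Let $(N,R)$ be a left mutation of $(M,P)$ inside the face, with label $D$. If $\Fac N$ has property \eqref{eq:inv}, then so does $\Fac M$. Conversely, suppose that $G\in\Fac M$ and $G\notin\Fac N$. As $(N,R)$ is admissible, $t_NG$ lies in $\W$, so it is $0$ or $S_2$. In both cases $G/t_NG$ is a brick in $\Filt D$, and hence isomorphic to $D$. Since $D\not\cong G$, we get $t_NG=S_2$ and $D\cong C$. Thus $S_2,C\in\Fac M$, and \eqref{eq:GH} gives $H\in\Fac M$. Now $H/t_NH\in\Filt C$ and $\Hom(H,C)=0$, so $H\in\Fac N$. If $H\in\Fac M$ and $H\notin\Fac N$, the same argument with $G,H$ and $S_2,C$ interchanged gives $G\in\Fac N$.
\end{proof}

\subsection{Failure of the inheritance of maximal green sequences}
The path in the last proof contains a maximal green sequence of $\Lambda_2$. Property \eqref{eq:inv} holds at the largest vertex of the face and fails at the smallest. So the reduction of $\Lambda_2$ at $(U,0)$ has no maximal green sequence. The next theorem shows that such reductions can be arbitrary.

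\begin{theorem}\label{thm:universal}
Let $B$ be any algebra, with $n$ simple modules. There is an algebra $A$ with $2n+1$ simple modules and a maximal green sequence of length $2n+1$, such that $A_{(U,Q)}\cong B$ for some $\tau$-rigid pair $(U,Q)$.
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents of $B$. The subalgebras
\[B_{\leq}=\bigoplus_{i\leq j}e_iBe_j,\qquad B_{\geq}=\bigoplus_{i\geq j}e_iBe_j\]
satisfy $B_\leq+B_\geq=B$. Consider the following algebra of $3\times3$ matrices over $B$:
\[A=\begin{pmatrix}K&B&B\\0&B_{\leq}&B\\0&0&B_{\geq}\end{pmatrix}.\]
Index its rows and columns by $0,1,2$. In terms of matrix units, put $\varepsilon_k=E_{kk}$, $v=E_{01}$ and $u=E_{12}$.

Let $f_1,\dots,f_{2n+1}$ be the primitive idempotents
\[\varepsilon_0,\quad e_1E_{11},\dots,e_nE_{11},\quad e_nE_{22},\dots,e_1E_{22},\]
in this order. Then $f_kAf_l=0$ for $k>l$. So $A$ is basic, and the pairs $(\bigoplus_{l>k}f_lA,\bigoplus_{l\leq k}f_lA)$ for $0\leq k\leq2n+1$ are $\tau$-tilting. They form a sequence of left mutations from $(A,0)$ to $(0,A)$, which gives the maximal green sequence.

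Let $\bU'=(\varepsilon_2A\xrightarrow{u}\varepsilon_1A)$ and $V=(\varepsilon_1A\xrightarrow{v}\varepsilon_0A)$. The first complex is presilting, since
\[\E(\bU',\bU')\cong\frac{\varepsilon_1A\varepsilon_2}{\varepsilon_1A\varepsilon_1u+u\varepsilon_2A\varepsilon_2}\cong\frac{B}{B_\leq+B_\geq}=0.\]
A module $W$ lies in $\W_{\bU'}$ if and only if $u$ acts bijectively from $W\varepsilon_1$ to $W\varepsilon_2$. So $\W_{\bU'}$ contains the submodule $J=(0\ \ B\ \ B)$ of $\varepsilon_0A$, and also the simple module $S=\varepsilon_0A/J$.

We claim that $S$ represents $\Hom(V,-)$ on $\W_{\bU'}$. For $W\in\W_{\bU'}$, an element of $\Hom(V,W)$ is a map $\varphi:\varepsilon_0A\to W$ with $\varphi(v)=0$. The kernel $J'$ of $\varphi|_J$ lies in $\W_{\bU'}$ and contains $vA\varepsilon_2=J\varepsilon_2$. Hence $\dim J'\varepsilon_1=\dim J'\varepsilon_2=\dim B$, and $J'=J$. So $\varphi$ factors through $S$, which proves the claim.

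Since $S\varepsilon_1=0$, we have $\E(V,S)=0$. By Lemma \ref{lem:twoterm} and Proposition \ref{pro:formula} (i), the complex $\bU=(\bU'\oplus Z_{\bU'}(V))^\flat$ is presilting. Moreover, $\W_{\bU}$ consists of the modules $W$ for which both maps
\[W\varepsilon_0\xrightarrow{\ v\ }W\varepsilon_1\xrightarrow{\ u\ }W\varepsilon_2\]
are bijective.

For such $W$, use these maps to identify the three spaces with one space $L$. Let $\rho_{kl}(b)$ be the action of $bE_{kl}\in A$ on $L$, written on the right. Then
\[\rho_{01}(1)=\rho_{12}(1)=\mathrm{id},\qquad\rho_{01}(b)\rho_{12}(b')=\rho_{02}(bb').\]
So $\rho_{01}=\rho_{02}=\rho_{12}$, and this common map is a right $B$-module structure on $L$. The identities $(bE_{11})u=bE_{12}$ and $u(bE_{22})=bE_{12}$ show that $\rho_{11}$ and $\rho_{22}$ are its restrictions to $B_\leq$ and $B_\geq$. Thus $W$ is the module of row vectors $(L\ \ L\ \ L)$.

Conversely, every $B$-module gives an object of $\W_{\bU}$ in this way. A morphism between two such objects commutes with $u$ and $v$, so it is given by a single $B$-linear map. Hence $\mod A_{(U,Q)}\simeq\W_{\bU}\simeq\mod B$ as $K$-categories. Both algebras are basic, so they are isomorphic.
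\end{proof}

\end{document}
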